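\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathsf g}
\newcommand{\Lo}{\mathrm L^{\omega_0}_\xi}
\newcommand{\Lx}{\mathsf L_\xi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[The reduced phase space of supergravity: a short proof]{A Short Proof of the BV-BFV Description of the Reduced Phase Space of $N=1$, $D=4$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

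\begin{document}

\begin{abstract}
This paper gives a short proof of the main results of Cattaneo and Fila-Robattino on $N=1$, $D=4$ Palatini--Cartan supergravity. The boundary constraints are first class, the reduced BV theory on a cylinder is a BV pushforward of the full one, and it is the AKSZ model of a BFV theory for these constraints. The first statement is read off from the exterior derivative of the Lagrangian. The other two follow from a change of variables without derivatives. Two entries in the original table of Poisson brackets are corrected by terms that vanish with the Lorentz constraint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal supergravity in four dimensions is a natural test for any boundary formalism that is meant to handle local supersymmetry. Its Hamiltonian form and constraint algebra go back to \cite{Tei77,DKS77}. In Palatini--Cartan variables, six components of the connection drop out of the symplectic form on a hypersurface. They have to be fixed by a structural constraint, and they prevent the bulk BV theory from inducing a BFV theory on the boundary.

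For pure gravity, this obstruction was found in \cite{CS19}. The BFV theory was built in \cite{CCS21a}, its AKSZ model was studied in \cite{CCS21b}, and that model was identified with a BV pushforward in \cite{CC25}. Cattaneo and Fila-Robattino \cite{CF26} extended the programme to supergravity, starting from their BV action \cite{CF25}. Their main results are the following.
\begin{enumerate}
\item[(A)] The boundary constraints are first class, with explicit brackets (Theorem~\ref{thm:A} below).
\item[(B)] On $I\times\Sigma$, the reduced theory $\mathfrak F^r$ is a BV pushforward of the full theory $\mathfrak F$ (Theorem~\ref{thm:B}).
\item[(C)] The theory $\mathfrak F^r$ induces a BFV theory $\mathfrak F^\Sigma$ for these constraints, and is its AKSZ model (Theorem~\ref{thm:C}).
\end{enumerate}
With $F$ and $F^\partial$ the classical bulk and boundary theories, they fit into the diagram
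\[\begin{tikzcd}[column sep=large]
F \arrow[r,"\text{BV}"] \arrow[d,"\text{(A)}"'] & \mathfrak F \arrow[r,two heads,"\text{(B)}"] & \mathfrak F^r \arrow[d,"\text{(C)}"]\\
F^\partial \arrow[rr,"\text{BFV}"] && \mathfrak F^\Sigma
\end{tikzcd}\]
The proofs in \cite{CF26} compute the brackets one at a time. They then check three explicit symplectomorphisms term by term, on top of the corresponding computations for pure gravity.

We replace all of this by two observations. First, the exterior derivative of the Lagrangian is quadratic in the super-Poincar\'e curvatures. Evaluated on a connection shifted by the ghosts, this identity yields the symplectic form, the Hamiltonian vector fields and the brackets together. Second, the constraint on the antifields that defines $\mathfrak F^r$ says that the antifield of the six components vanishes. In adapted Darboux coordinates, (B) is then the completion of a square. In the same coordinates, (C) follows because the ghost of normal deformations squares to zero. We use none of the lemmata of \cite{CF26}, no result on pure gravity, and none of the coefficients in the part of the BV action quadratic in the antifields.

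Several ingredients are known. The form of the derivative of the Lagrangian is familiar from the group manifold approach \cite{CDF91}. It expresses the invariance of the presymplectic structure used by Grigoriev and Kotov \cite{GK20} for gravity and by Grigoriev and Mamekin \cite{GM25} for supergravity; these papers are the closest to our proof of (A). Our proof of (B) is an elimination of generalized auxiliary fields \cite{Hen90,DGH90,BBH95}. For (C) we use Moser's method \cite{Mos65}, the descent argument of \cite{CMR14}, and the derivative with respect to a diffeomorphism ghost, a standard tool in the BRST cohomology of gravity. The structural constraints and the statements themselves are due to \cite{CCS21a,CCS21b,CC25,CF26}.

One point of (A) needs a correction. Two brackets listed in \cite{CF26} hold only modulo the Lorentz constraint. We prove the exact formulas and show in Remark~\ref{rem:corr} that the extra terms are nonzero. The first-class property is unaffected.

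\subsection*{Structure of the paper}
Section~\ref{sec:review} fixes conventions and recalls the BV action. Sections~\ref{sec:rps}, \ref{sec:pf} and \ref{sec:bfv} prove (A), (B) and (C). The linear algebra is collected in Appendix~\ref{app}.

\section{Review of the setting}\label{sec:review}

Let $M$ be a spin four-manifold with Minkowski bundle $\mathcal V$, and let $\Omega^{i,j}$ denote $i$-forms with values in $\wedge^j\mathcal V$. The coframe, the spin connection and the Majorana gravitino form a super-Poincar\'e connection $A=(e,\omega,\psi)$. Its curvature $R=dA+\frac12[A,A]=(T,F,\rho)$ is
\[
T^a=d_\omega e^a-\tfrac12\bar\psi\gamma^a\psi,\qquad F=F_\omega,\qquad \rho=d_\omega\psi=d\psi+\tfrac14\omega^{ab}\gamma_{ab}\psi .
\]
With $\Gamma_a=\frac1{3!}\epsilon_{abcd}\gamma^{bcd}$, the classical action is $S^0=\int_M\cL$, where
\[
\cL=\tfrac12e^2F+\tfrac1{3!}e\bar\psi\gamma^3\rho=\tfrac14\epsilon_{abcd}e^ae^bF^{cd}+e^a\bar\psi\Gamma_a\rho .
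\]

In formulas with indices, parity is the sum of form degree, ghost number, variational degree and the number of spinor factors. Thus $e^a$ and $\omega^{ab}$ are odd, $\psi$ is even, and $\delta$ anticommutes with $d$. Products without indices are wedge products in both factors. We call an expression \emph{pointwise} if it contains no derivatives. As usual, variables that are odd or have nonzero ghost number are formal, and the \emph{body} is their zero locus. A pointwise matrix is invertible if it is invertible on the body.

For a vector field $\xi$ of ghost number one, $\iota_\xi$ is even, $\mathrm L^\omega_\xi=\iota_\xi d_\omega-d_\omega\iota_\xi$, and $[\mathrm L^\omega_\xi,\iota_\xi]=\iota_{[\xi,\xi]}$. Fix a reference connection $\omega_0$ and put $a=\omega-\omega_0$ and $B=(e,a,\psi)$. The Lie derivative of $A$ along the $\omega_0$-horizontal lift of $\xi$ is
\begin{equation}\label{eq:cartan}
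\Lx A=\Lo B+(0,\iota_\xi F_{\omega_0},0)=\iota_\xi R-d_A\iota_\xi B .
\end{equation}

\subsection{The BV action}
The BV space $(\cF,\varpi)$ is the $(-1)$-shifted cotangent bundle of the space of fields $A$ and ghosts $\xi,c,\chi$. Antifields carry a dagger. Put $\varphi^\mu=\bar\chi\gamma^\mu\chi$ and
\[
k^\dagger=\omega^\dagger-\iota_\xi c^\dagger=e\check k,\qquad \check k\in\Omega^{2,1}.
\]
The BV action of \cite{CF25}, as written in \cite[Section 2.1]{CF26}, is $\cS=S^0+s_1+s_\chi+s_2$. Here $s_1$ is the Hamiltonian, linear in the antifields, of the cotangent lift of
\begin{equation}\label{eq:Q1}
\begin{aligned}
Q_1e&=\mathrm L^\omega_\xi e-[c,e]+\bar\chi\gamma\psi, & Q_1\xi&=\tfrac12[\xi,\xi]+\tfrac12\varphi,\\
Q_1\omega&=\iota_\xi F-d_\omega c, & Q_1c&=\tfrac12\iota_\xi\iota_\xi F-\tfrac12[c,c],\\
Q_1\psi&=\mathrm L^\omega_\xi\psi-[c,\psi]-d_\omega\chi, & Q_1\chi&=\mathrm L^\omega_\xi\chi-[c,\chi]-\tfrac12\iota_\varphi\psi .
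\end{aligned}
\end{equation}
The term $s_\chi$ collects the supersymmetry variation of $\omega$, and $s_2$ is quadratic in the antifields. Up to constant factors,
\begin{equation}\label{eq:s2}
s_\chi=\int_M\check k^a\bar\chi\Gamma_a\rho,\qquad
s_2=\int_M e^\dagger\iota_\varphi\check k+r(e,\psi,\chi,k^\dagger,c^\dagger,\psi^\dagger),
\end{equation}
with $r$ pointwise. The formula for $r$ will not be needed.

\begin{theorem}[\cite{CF25}]\label{thm:cme}
The Hamiltonian vector field $Q$ of $\cS$ satisfies $Q^2=0$.
\end{theorem}

This says that $\mathfrak F=(\cF,\varpi,\cS,Q)$ is a BV theory, which is the starting point of (B) and (C) here as in \cite{CF26}. Section~\ref{sec:rps} does not use it.

\subsection{BFV theories, the AKSZ model and the BV pushforward}
A \emph{BFV theory} for constraints $G_I$ on a symplectic manifold lives on its product with the cotangent bundle of the ghosts $\g^I$. It is a solution of $\{\cS^\Sigma,\cS^\Sigma\}=0$ of degree one that equals $\g^IG_I$ up to terms containing the ghost momenta. This is the standard cohomological model of the reduced phase space \cite{BF83,Sta97}.

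A bulk theory and a BFV theory with exact symplectic form $\varpi^\Sigma=\delta\vartheta^\Sigma$ form an \emph{exact BV-BFV pair} \cite{CMR14} if there is a surjective submersion $\pi$ with $\pi_*Q=Q^\Sigma$ and $\iota_Q\varpi=\delta\cS+\pi^*\vartheta^\Sigma$. On $I\times\Sigma$ the two ends contribute with opposite signs.

The \emph{AKSZ model} \cite{AKSZ,GD00} of a BFV theory has superfields $\mathbb X=X+dt\,X^{(1)}$ on $I$. Its symplectic form is $\int_I\varpi^\Sigma(\mathbb X)$, and $Q\mathbb X=Q^\Sigma(\mathbb X)-d_I\mathbb X$.

On a product $\cF'\times\cF''$, the \emph{BV pushforward} along a Lagrangian $\Lambda\subset\cF''$ restricts a half-density to $\cF'\times\Lambda$ and integrates over $\Lambda$ \cite{CMR18}. The only integral below is a product, over the points of $M$, of six-dimensional Gaussians. We treat it formally, exactly as \cite{CC25,CF26} do: it is translation invariant and produces a determinant.

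\section{The reduced phase space}\label{sec:rps}

In this section all fields live on a closed three-manifold $\Sigma$, and the metric $e^*\eta$ is nondegenerate. We fix a section $n$ of $\mathcal V$, called $\epsilon_n$ in \cite{CF26}, and require $(e_1,e_2,e_3,n)$ to be a basis.

\subsection{The derivative of the Lagrangian}

\begin{lemma}\label{lem:dL}
The following identity holds in any differential graded commutative superalgebra:
\[
d\cL=W(A;R):=\tfrac12\epsilon_{abcd}T^ae^bF^{cd}+T^a\bar\psi\Gamma_a\rho-e^a\bar\rho\Gamma_a\rho .
\]
\end{lemma}
\begin{proof}
The Bianchi identities $d_\omega F=0$ and $d_\omega\rho=\frac14F^{cd}\gamma_{cd}\psi$ give
\[
d\cL=\tfrac12\epsilon_{abcd}\,d_\omega e^a\,e^bF^{cd}+d_\omega e^a\,\bar\psi\Gamma_a\rho-e^a\bar\rho\Gamma_a\rho-\tfrac14e^bF^{cd}\,\bar\psi\Gamma_b\gamma_{cd}\psi .
\]
By the first identity in \eqref{eq:gamma}, the last term turns $d_\omega e$ into $T$ in the first term. By the second identity, $d_\omega e$ can be replaced by $T$ in the second term.
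\end{proof}

The polynomial $W$ is linear in $A$, quadratic in $R$, and does not contain $\omega$ outside $R$. For $Y,Z$ of total degree two, define the symmetric form
\[
\Omega_A(Y,Z)=\int_\Sigma W(A;Y+Z)-W(A;Y)-W(A;Z).
\]
For a parameter $\eps=(\nu,c,\chi)$, put $G_\eps=\int_\Sigma\eps\cdot\partial W/\partial R=J_\nu+L_c+M_\chi$, that is,
\[
J_\nu=\int_\Sigma\nu^a\big(\tfrac12\epsilon_{abcd}e^bF^{cd}+\bar\psi\Gamma_a\rho\big),\quad
L_c=\int_\Sigma\tfrac12\epsilon_{abcd}c^{cd}T^ae^b,\quad
M_\chi=\int_\Sigma\bar\chi\Gamma_a(2e^a\rho-T^a\psi).
\]
These are the Einstein, Lorentz and supersymmetry constraints. The parameters have ghost number one unless stated otherwise. For $\eps$ of degree two, $G_\eps=\Omega_A(\eps,R)$. Finally let
\[
\alpha(Z)=\int_\Sigma\tfrac14\epsilon_{abcd}e^ae^bZ_\omega^{cd}+e^a\bar\psi\Gamma_aZ_\psi .
\]
The boundary one-form of the action is $\alpha=\alpha(\delta A)$, and we put $\tilde\varpi=\delta\alpha$.

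Substitute $A\to A+\eps$ and $R\to R+Z+d_A\eps$ in $\cL$, and keep the terms linear in $(\eps,Z)$. Then
\begin{equation}\label{eq:lin}
\int_\Sigma\cL\ \longrightarrow\ \alpha(Z)+G_\eps .
\end{equation}
For $Z$ and $\nu$ this is immediate. The terms with $c$ are $\frac14\epsilon_{abcd}e^ae^bd_\omega c^{cd}+\frac14e^bc^{cd}\bar\psi\Gamma_b\gamma_{cd}\psi$, and those with $\chi$ are $e^a\bar\chi\Gamma_a\rho+e^a\bar\psi\Gamma_ad_\omega\chi$. One integration by parts and \eqref{eq:gamma} turn them into $L_c$ and $M_\chi$.

\begin{proposition}\label{prop:descent}
For field-independent $\eps$,
\begin{align}
\tilde\varpi&=\tfrac12\Omega_A(\delta A,\delta A),\label{eq:d0}\\
\delta G_\eps&=\Omega_A(d_A\eps,\delta A)+\Omega_\eps(R,\delta A),\label{eq:d1}\\
0&=\Omega_A(d_A\eps,d_A\eps)+2\Omega_\eps(R,d_A\eps)+G_{[\eps,\eps]}.\label{eq:d2}
\end{align}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:dL} to the connection $A+\eps$ and the differential $d+\delta$. The curvature is $R+Z+\frac12[\eps,\eps]$, with $Z=\delta A+d_A\eps$. Integrate the component of degree three along $\Sigma$. By \eqref{eq:lin} we get
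\[
\delta(\alpha+G_\eps)=\tfrac12\Omega_A(Z,Z)+\tfrac12\Omega_A(R,[\eps,\eps])+\Omega_\eps(R,Z).
\]
The three formulas are the parts of order $0$, $1$ and $2$ in $\eps$.
\end{proof}

\subsection{The structural constraint}
Let $\cK_e=\{u\in\Omega^{1,2}:eu=0\}$. We call $T\in\Omega^{2,1}$ \emph{admissible} if $nT\in e\,\Omega^{1,1}$. By Lemma~\ref{lem:alg}(i), this holds if and only if $nTu=0$ for all $u\in\cK_e$.

Consider, for $\eps=(\nu,c,\chi)$, the linear equation
\begin{equation}\label{eq:Y}
\Omega_A(Y,Z)=\Omega_\eps(R,Z)\qquad\text{for all }Z .
\end{equation}
It is pointwise and triangular. The coefficients of $Z_\omega$ and $Z_\psi$ give
\begin{equation}\label{eq:tri}
\epsilon_{abcd}Y_e^ae^b=\epsilon_{abcd}T^a\nu^b,\qquad
2e^a\Gamma_aY_\psi=Y_e^a\Gamma_a\psi+2\nu^a\Gamma_a\rho-T^a\Gamma_a\chi ,
\end{equation}
and the coefficient of $Z_e$ prescribes $eY_\omega$. By Lemma~\ref{lem:alg}(i) and (iv), a solution exists if $T\nu\in e\,\Omega^{1,1}$, and it is unique up to $Y_\omega\in\cK_e$.

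Taking $\eps=0$ shows that $\ker\tilde\varpi$ consists of the shifts $\omega\mapsto\omega+u$ with $u\in\cK_e$. Such a shift changes $T$ by $[u,e]$. By Lemma~\ref{lem:alg}(iii), each orbit contains exactly one point at which $T$ is admissible.

\begin{definition}
The \emph{geometric phase space} $(F^\partial,\varpi^\partial)$ of the Kijowski--Tulczyjew construction \cite{KT79} is the quotient by $\ker\tilde\varpi$. We identify it with the locus where $T$ is admissible, which is the \emph{structural constraint}.
\end{definition}

Suppose that $\delta G=\Omega_A(X,\delta A)$ at the points of $F^\partial$. Then $X$ is the Hamiltonian vector field of $G|_{F^\partial}$, up to an element of the kernel. For two such functionals,
\[
\{G,G'\}=\Omega_A(X,X')=X(G').
\]

\subsection{The first-class condition}
As in \cite{CF26}, put
\[
H_\lambda=J_{\lambda n},\qquad P_\xi=G_{\iota_\xi B}=J_{\iota_\xi e}+L_{\iota_\xi a}+M_{\iota_\xi\psi}.
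\]
Every $J_\nu$ is a combination of $P,H,L,M$: if $\nu=\iota_\zeta e+\nu^nn$, then $J_\nu=P_\zeta+H_{\nu^n}-L_{\iota_\zeta a}-M_{\iota_\zeta\psi}$.

On $F^\partial$, equation \eqref{eq:Y} is solvable for $\eps=(\lambda n,c,\chi)$. It does not involve $c$, so $Y=Y^\lambda+Y^\chi$. By \eqref{eq:tri}, $Y_e^\chi=0$, and both $Y^\lambda_e$ and $Y^\chi_\psi$ are linear in $T$.

\begin{theorem}\label{thm:A}
The constraints $L_c,P_\xi,H_\lambda,M_\chi$ are first class on $F^\partial$. Their brackets are
\begin{align*}
\{L_c,L_c\}&=-L_{[c,c]}, & \{P_\xi,L_c\}&=L_{\Lo c},\\
\{L_c,M_\chi\}&=-M_{[c,\chi]}, & \{P_\xi,M_\chi\}&=M_{\Lo\chi},\\
\{L_c,H_\lambda\}&=-J_{[c,\lambda n]}, & \{P_\xi,H_\lambda\}&=J_{\Lo(\lambda n)},\\
\{H_\lambda,H_\lambda\}&=0, & \{P_\xi,P_\xi\}&=P_{[\xi,\xi]}-L_{\iota_\xi\iota_\xi F_{\omega_0}},\\
\{M_\chi,M_\chi\}&=J_{\bar\chi\gamma\chi}+\Theta(Y^\chi), & \{M_\chi,H_\lambda\}&=\Theta(Y^\lambda),
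\end{align*}
where $\Theta(Z)=\int_\Sigma T^a\bar\chi\Gamma_aZ_\psi+Z_e^a\bar\chi\Gamma_a\rho$. Both $\Theta$-terms are Lorentz constraints with field-dependent local parameters.
\end{theorem}

\begin{proof}
Let $\eps=(\lambda n,c,\chi)$. By \eqref{eq:d1} and \eqref{eq:Y}, the Hamiltonian vector field of $G_\eps$ is $d_A\eps+Y$. Using \eqref{eq:Y} again, and then \eqref{eq:d2},
\[
\{G_\eps,G_\eps\}=\Omega_A(d_A\eps,d_A\eps)+2\Omega_\eps(R,d_A\eps)+\Omega_A(Y,Y)=-G_{[\eps,\eps]}+\Omega_A(Y,Y).
\]
Here $[\eps,\eps]=(2[c,\lambda n]-\bar\chi\gamma\chi,\,[c,c],\,2[c,\chi])$. The term $\Omega_A(Y^\lambda,Y^\lambda)$ vanishes, because it is pointwise and quadratic in the odd function $\lambda$. Also $\Omega_A(Y^\chi,Z)=\Omega_{(0,0,\chi)}(R,Z)=\Theta(Z)$. Separating the terms in $\lambda,c,\chi$ gives the six brackets that do not involve $P$.

Next, $\cL$ vanishes on $\Sigma$, since it is a four-form. Contracting it with $\xi$ and using \eqref{eq:cartan} and \eqref{eq:lin} gives $P_\xi=-\alpha(\Lx A)$. The form $\alpha$ is invariant under bundle automorphisms, so $\delta P_\xi=-\Omega_A(\Lx A,\delta A)$. Hence $\{P_\xi,\cdot\}=-\Lx$, acting on the fields only. The functional $G_\eps$ is invariant when fields and parameter are transformed together, so
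\[
\{P_\xi,G_\eps\}=G_{\Lo\eps}.
\]
For $\eps=\iota_\xi B$ we must also subtract the variation of $\eps$ through the fields, which is $\iota_\xi\Lx A$. By \eqref{eq:cartan}, the resulting parameter is
\[
\Lo\iota_\xi B-\iota_\xi\Lx A=\iota_{[\xi,\xi]}B-(0,\iota_\xi\iota_\xi F_{\omega_0},0).
\]
This gives the four brackets that involve $P$.

Finally, every summand of $\Theta(Y^\chi)$ and $\Theta(Y^\lambda)$ contains an undifferentiated factor $T$. By Lemma~\ref{lem:alg}(ii), on $F^\partial$ this factor is a pointwise linear function of $eT$, the density of the Lorentz constraint.
\end{proof}

\begin{remark}\label{rem:corr}
Up to conventions on signs and factors of two, this is the table of \cite{CF26}, except that the $\Theta$-terms are absent there. (For $\{M_\chi,H_\lambda\}$, the appendix of that paper does arrive at a Lorentz term.) Neither term vanishes identically.

For the first, work in a chart with $e^i=dx^i$, $e^0=0$, $n=(1,0,0,0)$ and $\psi=0$. Let $\omega^{02}=-\omega^{20}=dx^1$ be the only nonzero components of $\omega$. Then $T=dx^1dx^2\,n$ is admissible. Equation \eqref{eq:tri} gives $\frac14\gamma_3\gamma_2\gamma_1\gamma_0\chi$ for the $dx^3$-component of $Y^\chi_\psi$. Hence $\Theta(Y^\chi)=\frac14\int\bar\chi\gamma_0\chi\,d^3x\neq0$.

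For the second, choose $\omega$ so that $T^a=\theta e^a$ for a one-form $\theta$. This $T$ is admissible, $Y^\lambda_e=\theta\lambda n$, and $\Theta(Y^\lambda)=2\int\theta\lambda\,n^a\bar\chi\Gamma_a\rho$.
\end{remark}

\section{The BV pushforward}\label{sec:pf}

Let $M=I\times\Sigma$ with $I=[0,1]$ and coordinate $t$. A tilde denotes restriction to the slices, and a dot denotes $\partial_t$. We take $n$ and $\omega_0$ to be pulled back from $\Sigma$, and we require $\tilde e$ to satisfy the assumptions of Section~\ref{sec:rps} for all $t$.

\begin{definition}[\cite{CF26}]
The \emph{reduced space} $\cF^r\subset\cF$ is cut out by two conditions. The first is that $\tilde{\check k}$ is admissible. The second is the $Q$-variation of the first. The \emph{reduced theory} $\mathfrak F^r$ consists of the restrictions $\varpi^r,\cS^r,Q^r$ to $\cF^r$.
\end{definition}

\subsection{Adapted Darboux coordinates}
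We change the fields and ghosts pointwise, in two steps, and let the antifields follow by cotangent lift. So $\varpi$ keeps its Darboux form, and $s_1$ remains the Hamiltonian of the lift of $Q_1$.

The first step replaces $c$ by $c'=c-\iota_\xi a$. The antifield of $\omega$ becomes $k^\dagger$, the antifield of $\xi$ is shifted, and the others are unchanged. We have $F=F_{\omega_0}+d_{\omega_0}a+\frac12[a,a]$ and
\begin{equation}\label{eq:xixi}
\tfrac12\iota_{[\xi,\xi]}=\iota_\xi d_{\omega_0}\iota_\xi-\tfrac12\iota_\xi\iota_\xi d_{\omega_0}\qquad\text{on one-forms}.
\end{equation}
With these, \eqref{eq:Q1} becomes
\begin{equation}\label{eq:Q1'}
\begin{aligned}
Q_1A&=\Lx A-d_A(0,c',\chi), & Q_1c'&=\Lo c'-\tfrac12[c',c']-\tfrac12\iota_\xi\iota_\xi F_{\omega_0}-\tfrac12\iota_\varphi a,\\
Q_1\xi&=\tfrac12[\xi,\xi]+\tfrac12\varphi, & Q_1\chi&=\Lo\chi-[c',\chi]-\tfrac12\iota_\varphi\psi .
\end{aligned}
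\end{equation}
Let $\tau=\xi^t$. Let $D$ be the odd vector field that shifts $\tau$ by a constant, $D\tau=1$, and fixes all other fields, ghosts and antifields of this chart. From \eqref{eq:Q1'} we read off $[Q_1,D]=\partial_t$. Since $S^0$, $s_\chi$ and $s_2$ do not contain $\xi$ in this chart, it follows that
\begin{equation}\label{eq:QD}
[Q,D]=\partial_t .
\end{equation}

For the second step, use the basis $(\tilde e_1,\tilde e_2,\tilde e_3,n)$ to identify $\mathcal V$ with $T\Sigma\oplus\mathbb R$. By Lemma~\ref{lem:alg}(i), $\cK_{\tilde e}$ becomes a fixed bundle $\cK$, the trace-free part of $T^*\Sigma\otimes\wedge^2T\Sigma$. Let $v$ be the $\cK$-component of $\tilde a$, and let $w$ be its twelve other components. Then
\[
x=(\tilde e,w,\tilde\psi)
\]
are coordinates on $F^\partial$. Define multipliers $m=(z,\ell,m_c,m_\chi)$ and ghosts $\g=(\zeta,\lambda,\hat c,\hat\chi)$ by
\begin{equation}\label{eq:mg}
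\iota_{\partial_t}B=\iota_z\tilde B+(\ell n,m_c,m_\chi),\qquad \g=(\xi^i,0,c',\chi)+\tau m ,
\end{equation}
where $z$ and $\zeta$ are tangent to the slices. The lapse $\ell$ vanishes nowhere. Replacing $n$ by $-n$ if necessary, we take $\ell>0$. Then $\tau=\lambda/\ell$, and $(x,v,m,\g)$ is a global chart. In it $D\g=m$, while $D$ annihilates $x$, $v$ and $m$.

Let $y=(x,m,\g,x^\dagger,m^\dagger,\g^\dagger)$ collect all variables except $v$ and $v^\dagger$. Let $(\cN,\varpi_\cN)$ be the space of the $y$'s on one slice. Then
\begin{equation}\label{eq:split}
\varpi=\int_Idt\,\varpi_\cN+\int_M\delta v\,\delta v^\dagger .
\end{equation}

\begin{lemma}\label{lem:coords}
\begin{enumerate}
\item[(i)] The form $\tilde{\check k}$ is admissible if and only if $v^\dagger=0$.
\item[(ii)] Let $\doteq$ denote equality up to terms without $t$-derivatives. Then $Q_1x\doteq\tau\dot x$, $Q_1\g\doteq0$ and $Q_1m\doteq\dot\g$.
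\end{enumerate}
\end{lemma}
\begin{proof}
(i) For a form $u$ on the slices, let $\mathbf u$ be its extension that is annihilated by $\partial_t-z$. Varying $v$ alone shifts $\omega$ by $\mathbf u$, with $u\in\cK_{\tilde e}$, and fixes $e,\psi,\xi,c',\chi$. So $v^\dagger$ is the functional $u\mapsto\int_M\mathbf u\,k^\dagger$. Now $e$ is the sum of $\ell\,dt\,n$ and the extension of $\tilde e$. Since $\tilde eu=0$, we get $\mathbf u\,k^\dagger=\mathbf u\,e\check k=\pm\ell\,dt\,n\,u\,\tilde{\check k}$.

(ii) By \eqref{eq:Q1'}, $Q_1\tilde B\doteq\tau\dot{\tilde B}$. This gives the first formula, because $x$ is a pointwise function of $\tilde B$. For the second, \eqref{eq:mg} gives
\[
(0,c',\chi)+\iota_\xi B=\iota_\zeta\tilde B+(\lambda n,\hat c,\hat\chi).
\]
Apply $Q_1$. On the left, by \eqref{eq:xixi} and \eqref{eq:Q1'}, all derivatives of ghosts cancel and we obtain $\frac12\iota_\xi\iota_\xi d_{\omega_0}B\doteq\tau\iota_\zeta\dot{\tilde B}$. On the right, the variation of $\tilde B$ produces the same term. Therefore
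\[
\iota_{Q_1\zeta}\tilde B+\big((Q_1\lambda)n,\,Q_1\hat c,\,Q_1\hat\chi\big)\doteq0 .
\]
The first component gives $Q_1\zeta\doteq0$ and $Q_1\lambda\doteq0$, and then the others give $Q_1\hat c\doteq0$ and $Q_1\hat\chi\doteq0$. Finally, $Q_1m=Q_1D\g=\dot\g-DQ_1\g\doteq\dot\g$.
\end{proof}

\subsection{The action on the gauge-fixing locus}
For $v\in\Gamma(\cK)$ corresponding to $u\in\cK_{\tilde e}$, put
\[
q(v,v)=\int_\Sigma\ell\,n\,\tilde e\,[u,u].
\]
This form depends only on $e$, and it is pointwise nondegenerate by Lemma~\ref{lem:alg}(iii).

\begin{proposition}\label{prop:normal}
On $\{v^\dagger=0\}$,
\begin{equation}\label{eq:normal}
\cS=\int_Idt\,\Big(\vartheta(\dot y)+h(y)+\langle b(y),v\rangle+\tfrac12q(v,v)\Big),
\end{equation}
where $h$ and $b$ are local and contain no $t$-derivatives. The one-form $\vartheta$ on $\cN$ is pointwise and has the shape
\begin{equation}\label{eq:theta}
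\vartheta=\alpha+\int_\Sigma\delta\g\,p+\sigma_0+\int_\Sigma\lambda\sigma,\qquad
\sigma_0=\int_\Sigma\kappa^a\,\bar{\hat\chi}\,\Gamma_a\delta\tilde\psi .
\end{equation}
Here $p=(p_\zeta,p_\lambda,p_c,p_\chi)$ equals $m^\dagger$ up to signs, and $\kappa$ depends only on $\tilde e$ and, linearly, on $p_c$. The form $\sigma$ is a combination of the $\delta x$ with coefficients linear in the antifields.
\end{proposition}

\begin{proof}
Contracting $\cL$ with $\partial_t$ and using \eqref{eq:cartan}, \eqref{eq:lin} and \eqref{eq:mg} gives
\begin{equation}\label{eq:S0}
S^0=\int_Idt\,\big(\alpha(\dot{\tilde A})+P_z+H_\ell+L_{m_c}+M_{m_\chi}\big).
\end{equation}
The form $\alpha$ does not involve $v$, because $\tilde eu=0$ implies $\tilde e^2\delta u=0$. Nor do $P$, $L$ and $M$, by \eqref{eq:d1} and the formula for $\delta P_\xi$. The functional $H_\ell$ is quadratic in $v$, with quadratic part $\frac12q(v,v)$. By \eqref{eq:d1}, it is stationary in $v$ exactly when $\tilde T$ is admissible.

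The rest of $\cS$ is affine in $v$. Indeed, fix $y$, set $v^\dagger=0$, and return to the first chart. There $\omega$ and $e^\dagger$ are affine in $v$, and all other variables are independent of $v$. By \eqref{eq:s2} and \eqref{eq:Q1'}, $s_1+s_\chi+s_2$ is jointly affine in $(\omega,e^\dagger)$.

It remains to list the terms with a $t$-derivative. From $S^0$ we get $\alpha$, and $s_2$ gives none. By Lemma~\ref{lem:coords}(ii), $s_1$ gives $\dot\g\,m^\dagger$ and $\ell^{-1}\lambda\,\dot x\,x^\dagger$. From $s_\chi$ we get a multiple of $\tilde{\check k}^a\bar\chi\Gamma_a\dot{\tilde\psi}$. Since $\tilde{\check k}$ is admissible, it is a linear function of $\tilde e\tilde{\check k}=\tilde k^\dagger$, by Lemma~\ref{lem:alg}(ii). The form $\tilde k^\dagger$ is the antifield of $\omega_t$ in the first chart. So \eqref{eq:mg} gives
\[
\tilde k^\dagger=\pm m_c^\dagger\pm\tau\hat c^\dagger,\qquad \chi=\hat\chi-\tau m_\chi .
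\]
The contribution of $s_\chi$ is therefore $\sigma_0$ plus a multiple of $\lambda$.

None of these terms contains $v$. Hence the part linear in $v$ has only derivatives along $\Sigma$, and we integrate them by parts to define $b$.
\end{proof}

\begin{theorem}\label{thm:B}
Let $v_0(y)=-q^{-1}b(y)$ and $\cF_f=T^*[-1]\Gamma(M,\cK)$.
\begin{enumerate}
\item[(i)] The reduced space is the graph $\cF^r=\{v^\dagger=0,\ v=v_0(y)\}$. It is symplectic, and $Q$ is tangent to it. So $\mathfrak F^r$ is a BV theory.
\item[(ii)] The coordinates $(y;v,v^\dagger)$ define a symplectomorphism $\Phi\colon\cF\to\cF^r\times\cF_f$, and
\[
\cS\big|_{v^\dagger=0}=\cS^r+\tfrac12\int_Idt\;q(v-v_0,v-v_0).
\]
\item[(iii)] Let $\mathcal P$ be $\Phi$ followed by the BV pushforward along $\{v^\dagger=0\}\subset\cF_f$. Let $\mu^{1/2}$ be the coordinate half-density, or any reference half-density independent of $v$. Then
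\[
\mathcal P\big(\mu^{1/2}e^{\frac i\hbar\cS}\big)=\mu_r^{1/2}\,e^{\frac i\hbar\cS^r},
\]
where $\mu_r^{1/2}$ includes the Gaussian factor, which depends only on $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:coords}(i), the two constraints are $v^\dagger=0$ and $Qv^\dagger=0$. Given the first, \eqref{eq:normal} shows that the second reads $b+qv=0$. So $\cF^r$ is the stated graph, and $y$ is a global coordinate on it. By \eqref{eq:split}, $\varpi^r=\int_Idt\,\varpi_\cN$ and $\Phi$ is a symplectomorphism. The ideal generated by $v^\dagger$ and $Qv^\dagger$ is $Q$-stable, because $Q^2=0$. This proves (i).

Completing the square in \eqref{eq:normal} gives (ii). Our change of variables is triangular, with a Berezinian that depends only on $e$, so the coordinate half-density is independent of $v$. Translating $v$ by $v_0$ in the Gaussian integral now gives (iii).
\end{proof}

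\begin{remark}
The map $\mathcal P$ integrates along the characteristic leaves of the coisotropic submanifold $\{v^\dagger=0\}$, and each leaf meets $\cF^r$ once. Hence $\mathcal P$ does not change if $\Phi$ is replaced by another symplectomorphism that preserves this submanifold and whose first component is the identity on $\cF^r$. The symplectomorphism of \cite{CF26} is of this kind. No integration by parts in $t$ was used, so no boundary conditions are needed.
\end{remark}

\section{The BFV description}\label{sec:bfv}

Let $\cF^\Sigma$ be the product of $F^\partial$ with the cotangent bundle of the ghosts. It has coordinates $(x,\g,p)$ and the canonical forms
\[
\vartheta^\Sigma=\alpha+\int_\Sigma\delta\g\,p,\qquad \varpi^\Sigma=\delta\vartheta^\Sigma .
\]
Since $v_0$ has no $t$-derivatives, the only term of $\cS^r$ with a $t$-derivative is $\int dt\,\vartheta(\dot y)$. Therefore
\begin{equation}\label{eq:bdry}
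\iota_Q\varpi^r=\delta\cS^r\pm(\vartheta|_{t=1}-\vartheta|_{t=0}),
\end{equation}
where the sign is a convention on the orientation of $I$.

\subsection{The projection to the boundary fields}

\begin{lemma}\label{lem:proj}
There is a pointwise change of coordinates $y\mapsto(X,m,x^\dagger,\g^\dagger)$, with $X\in\cF^\Sigma$, such that $\vartheta=\vartheta^\Sigma(X)+\delta f$ for a pointwise functional $f$. The difference $X-(x,\g,p)$ consists of terms that contain both a ghost and an antifield.
\end{lemma}

\begin{proof}
Let $X_0=(x,\g,p)$ and $\hat\vartheta=\vartheta^\Sigma+\sigma_0$, a one-form in $X_0$ alone. The forms $\varpi_s=\delta(\vartheta^\Sigma+s\sigma_0)$ agree with $\varpi^\Sigma$ on the body, so they are nondegenerate. We absorb the last two terms of \eqref{eq:theta} in turn.

Since $\sigma$ involves only $\delta x$, there is a unique vector field $U$ on $\cN$, with components along $X_0$ only, such that $\iota_U\delta\hat\vartheta=\int_\Sigma\lambda\sigma$. Its components are divisible by $\lambda$ and contain an antifield. Its $\lambda$-component vanishes, because $p_\lambda$ enters $\hat\vartheta$ only through $\delta\lambda\,p_\lambda$ and $\sigma$ has no $\delta p_\lambda$. As $\lambda^2=0$, Taylor's formula terminates:
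\[
\hat\vartheta(X_0+U)=\hat\vartheta(X_0)+\iota_U\delta\hat\vartheta+\delta\iota_U\hat\vartheta+\int_\Sigma\delta\lambda\,\lambda\,j .
\]
The last term collects the products of a $\delta U$ with a $U$, and $j$ is a pointwise function containing antifields. We cancel it by subtracting $\lambda j$ from the $p_\lambda$-component of $X_0+U$. This defines $X_1$ such that $\vartheta-\hat\vartheta(X_1)$ is exact.

To remove $\sigma_0$ we use Moser's method. Define $V_s$ on $\cF^\Sigma$ by $\iota_{V_s}\varpi_s=-\sigma_0$. Its coefficients lie in the ideal generated by the products $p_c\hat\chi$. So $V_s$ raises the order in the formal variables, and its flow $\phi_s$ exists. Moreover
\[
\frac d{ds}\,\phi_s^*(\vartheta^\Sigma+s\sigma_0)=\delta\,\phi_s^*\iota_{V_s}(\vartheta^\Sigma+s\sigma_0).
\]
Take $X=\phi_1^{-1}(X_1)$. Both steps are the identity to first order in the formal variables, so together they form a change of coordinates.
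\end{proof}

\subsection{The BFV theory and its AKSZ model}

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item[(i)] There is a local functional $\cS^\Sigma$ of degree one on $(\cF^\Sigma,\varpi^\Sigma)$ such that $\{\cS^\Sigma,\cS^\Sigma\}=0$ and
\[
\cS^\Sigma=P_\zeta+H_\lambda+L_{\hat c}+M_{\hat\chi}+(\text{terms containing }p).
\]
It is thus a BFV theory for the constraints of Theorem~\ref{thm:A}.
\item[(ii)] After a boundary term is added to $\cS^r$, the reduced theory and this BFV theory form an exact BV-BFV pair, with projection $X$ at each end of $I$.
\item[(iii)] The map $y\mapsto\mathbb X=X+dt\,DX$ is a symplectomorphism from $\cF^r$ onto the open subset of the AKSZ model on which the one-form component of $\lambda$ has a fixed sign. It intertwines the cohomological vector fields, and it identifies the actions up to a boundary term.
\end{enumerate}
\end{theorem}

\begin{proof}
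Put $\beta=\delta\vartheta=\varpi^\Sigma(X)$. Applying $\delta$ to \eqref{eq:bdry} gives
\begin{equation}\label{eq:LQ}
L_Q\varpi^r=\pm(\beta|_{t=1}-\beta|_{t=0}).
\end{equation}
Apply $L_Q$ once more. Since $Q^2=0$, and the jets at the two ends are independent, we get $L_Q\beta=0$. So $\iota_Q\beta$ is a closed one-form of ghost number one. It is therefore exact, $\iota_Q\beta=\delta\cS^\Sigma$, and $\cS^\Sigma$ is its contraction with the ghost-number vector field, up to sign.

The form $\iota_Q\beta$ involves only $\delta X$, and the fibres of $X$ are connected. Hence $\cS^\Sigma$ is a functional of $X$ alone, and $QX=Q^\Sigma(X)$, where $Q^\Sigma$ is the Hamiltonian vector field of $\cS^\Sigma$. It follows that $(Q^\Sigma)^2=0$. So $\{\cS^\Sigma,\cS^\Sigma\}$ is a constant of degree two, which must be zero.

The terms of $\cS^\Sigma$ without $p$ are linear in the ghosts. We can therefore read them off from $\iota_Q\beta$ at the points where all ghosts and antifields vanish. At such points $\beta=\varpi^\Sigma(x,\g,p)$, and $v=v_0$ is the structural constraint. Also $Q$ moves only the antifields, with $Qp=\pm\delta S^0/\delta m$. By \eqref{eq:S0}, the coefficients of $\delta\g$ in $\iota_Q\beta$ are the constraints $P,H,L,M$ on $F^\partial$, up to signs. We remove each sign by $(\g^I,p_I)\mapsto(-\g^I,-p_I)$, which preserves $\vartheta^\Sigma$. This proves (i).

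Adding $\pm(f|_{t=1}-f|_{t=0})$ to $\cS^r$ replaces $\vartheta$ by $\vartheta^\Sigma(X)$ in \eqref{eq:bdry}. This proves (ii).

For (iii), note that $Dv^\dagger=0$, and so $DQv^\dagger=\dot v^\dagger$ by \eqref{eq:QD}. Thus $D$ is tangent to $\cF^r$. It acts pointwise on $y$ and preserves $\varpi^r$. We have $\mathbb X=e^{dt\,D}X$, and \eqref{eq:QD} gives $e^{dt\,D}Qe^{-dt\,D}=Q+d_I$. Hence
\[
(Q+d_I)\mathbb X=e^{dt\,D}QX=Q^\Sigma(\mathbb X),
\]
which is the AKSZ differential.

Next apply $L_D$ to \eqref{eq:LQ}. The left side becomes $L_{\partial_t}\varpi^r=\varpi_\cN|_{t=1}-\varpi_\cN|_{t=0}$, so $\varpi_\cN=\pm L_D\beta$. With the matching orientation of $I$, this reads
\[
\varpi^r=\int_Idt\,L_D\beta=\int_I\varpi^\Sigma(\mathbb X).
\]
The pointwise map $y\mapsto(X,DX)$ thus preserves nondegenerate forms between fibres of equal dimension, so its Jacobian is invertible. When the antifields vanish, it is $X=(x,\g,0)$, $DX=(0,m,0)$, up to the signs above. It is therefore bijective on bodies, onto the stated open subset, and hence an isomorphism. The two actions have the same Hamiltonian vector field, so they agree up to a boundary term and an irrelevant constant.
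\end{proof}

\section{Summary}

The identity $d\cL=W(A;R)$ gives the constraint algebra. The coordinates \eqref{eq:mg} give the normal form \eqref{eq:normal}. Its quadratic part gives the BV pushforward, and its kinetic part gives the BFV theory and the AKSZ model. As in \cite{CF26}, the Gaussian determinant is formal, and the higher terms of the BFV action are determined by the bulk theory but are not expanded.

\appendix
\section{Algebraic tools}\label{app}

We take $\{\gamma_a,\gamma_b\}=2\eta_{ab}$ with $\eta=\mathrm{diag}(-1,1,1,1)$, and $\epsilon_{0123}=1$. The gamma matrices of \cite{CF26} differ from ours by a factor $i$. We have $\Gamma_a=-\gamma_*\gamma_a$, where $\gamma_*=\gamma^0\gamma^1\gamma^2\gamma^3$ is invertible. For Majorana spinors with commuting components, $\bar\chi\gamma_a\psi$ is symmetric and $\bar\chi\Gamma_a\psi$ is skew, and
\begin{equation}\label{eq:gamma}
\bar\psi\Gamma_b\gamma_{cd}\psi=\epsilon_{abcd}\,\bar\psi\gamma^a\psi,\qquad (\bar\psi\gamma^a\psi)\,\bar\psi\Gamma_a=0 .
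\end{equation}
The first identity holds because $\Gamma_b\gamma_{cd}$ equals $\epsilon_{abcd}\gamma^a$ plus multiples of the $\Gamma$'s. The second is the standard Fierz identity; see \cite[Chapter 3]{FVP12}.

Statements (i)--(iii) below go back to \cite{CCS21a}, and (iv) appears in \cite{CF26}. We include their proofs.

\begin{lemma}\label{lem:alg}
At a point of $\Sigma$, let $g=e^*\eta$ be nondegenerate and let $(e_1,e_2,e_3,n)$ be a basis.
\begin{enumerate}
\item[(i)] The map $e\wedge\colon\Omega^{1,2}\to\Omega^{2,3}$ is onto. Its kernel $\cK_e$ consists of the forms $u=\frac12dx^is_{il}\epsilon^{ljk}e_je_k$ with $s$ symmetric. The map $e\wedge\colon\Omega^{1,1}\to\Omega^{2,2}$ is injective, and its image is the annihilator of $\cK_e$.
\item[(ii)] An admissible $T\in\Omega^{2,1}$ is a linear function of $eT$.
\item[(iii)] The form $n[u,e]u'=\pm ne[u,u']$ on $\cK_e$ is nondegenerate.
\item[(iv)] The map $e^a\Gamma_a$, from spinor one-forms to spinor two-forms, is an isomorphism.
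\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $u=dx^i(\frac12s_{il}\epsilon^{ljk}e_je_k+r_i{}^je_jn)$. The components of $eu$ are the skew part of $s$ and the matrix $r-(\tr r)1$. So $eu=0$ exactly when $s$ is symmetric and $r=0$. The rank is $18-6=12$, so the map is onto. The second map is its transpose.

(ii) Write $T=\frac12\epsilon_{jkl}dx^jdx^k(t^{lm}e_m+t^ln)$. Then $nTu$ is proportional to $t^{lm}s_{lm}$, so $T$ is admissible exactly when $t^{lm}$ is skew. The components of $eT$ are $t^l$ and the skew part of $t^{lm}$.

(iii) The two expressions agree, as one sees by acting with $u$ on $eu'=0$. For $T=[u,e]$ we have $t^{pj}=\pm\epsilon^{pim}\epsilon^{jlk}s_{il}g_{mk}$. So the form is a nonzero multiple of
\[
\tr_gs\,\tr_gs'-\tr_g(ss').
\]
An element of its kernel satisfies $s=(\tr_gs)g$. Taking the trace gives $\tr_gs=0$, and hence $s=0$.

(iv) Both spaces have dimension $12$, so it suffices to prove injectivity. Choose coordinates orthonormal for $g$. The matrices $\gamma_i=e_i^a\gamma_a$ are then invertible and anticommute. Write an element of the kernel as $Y_i=\gamma_iZ_i$, with no sum. The equations $\gamma_iY_j=\gamma_jY_i$ say that $Z_j=-Z_i$ for all $i\ne j$. With three indices, this forces $Z=0$.
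\end{proof}

\end{document}
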